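\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bp}{\boldsymbol\psi}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\orho}{\overline\rho}
\newcommand{\oF}{\overline F}

\title{A short proof of the boundary sign criterion for the 3D spherically
symmetric compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Li proved that a radial compressible flow in a ball, with viscosities
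$\mu=\rho^\alpha$, $\lambda=(\alpha-1)\rho^\alpha$, $\alpha>1$, and bounded
density, cannot reach vacuum in finite time if its effective velocity is
initially nonnegative on the boundary. We give a short proof, consisting of one
barrier, one differential inequality along particle paths, and one integration
by parts. It treats all pressure exponents $\gamma>\alpha$ at once and requires
no computation at the center. We also reprove their theorems on global
existence, on the location of vacuum, and on blow-up for a negative boundary
trace. The last follows from a comparison with a single explicit traveling wave.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the system
\begin{equation}\label{eq:ns}
\left\{
\begin{aligned}
&\rho_t+\divg(\rho\bu)=0,\\
&(\rho\bu)_t+\divg(\rho\bu\otimes\bu)+\nabla\rho^\gamma
 =\divg(\rho^\alpha\mathbb D\bu)+(\alpha-1)\nabla(\rho^\alpha\divg\bu)
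\end{aligned}
\right.
\end{equation}
in a ball $B_R\subset\mathbb R^3$, with $\bu=0$ on $\partial B_R$. Here
$\mathbb D\bu$ is the symmetric gradient, and $\gamma>\alpha>1$ throughout. For
$\rho=\rho(t,r)$ and $\bu=u(t,r)x/r$, $r=|x|$, the equations become
\begin{equation}\label{eq:radial}
D_t\rho=-\rho\Big(u_r+\frac{2u}r\Big),\qquad
\rho D_tu+(\rho^\gamma)_r
=\Big[\alpha\rho^\alpha\Big(u_r+\frac{2u}r\Big)\Big]_r-\frac{2u}r(\rho^\alpha)_r,
\end{equation}
where $D_t=\partial_t+u\partial_r$. The \emph{effective velocity} is
\[
v=u+\alpha\rho^{\alpha-2}\rho_r,\qquad \bv=v\,x/r .
\]

This variable comes from the entropy of Bresch and Desjardins \cite{BD}, on which
the theory of weak solutions rests \cite{LX,VY,BVY}. In one dimension, Haspot
\cite{H} used it to construct global strong solutions for $\alpha\le1$.
Constantin--Drivas--Nguyen--Pasqualotto \cite{CDNP} and Burtea--Haspot \cite{BH}
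reached exponents $\alpha>1$ by one-sided estimates. Large radial solutions with
$\alpha\le1$ are treated by Huang--Meng--Zhang \cite{HMZ}, Lei \cite{Lei},
Chen--Zhang--Zhu \cite{CZZ} and K.~Li \cite{KLi}, among others.

For $\alpha>1$, the primitive $\frac{\alpha}{\alpha-1}\rho^{\alpha-1}$ of $v-u$
stays finite at $\rho=0$, so bounds on the two velocities do not exclude vacuum.
Huang and Li \cite{HL} discovered that the sign of $v_0(R)$ is decisive. If
$v_0(R)\ge0$, a bounded density stays away from zero, while certain data with
$v_0(R)<0$ produce vacuum on the boundary. They later extended the positive
result to the whole space \cite{HL2}. One can see the mechanism by writing the
continuity equation as a porous medium equation with drift,
\[
\rho_t+\divg(\rho\bv)=\Delta\rho^\alpha .
\]
Vacuum is excluded if the drift neither expands too fast nor pulls the fluid off
the wall.

The purpose of this paper is to prove the theorems of \cite{HL} more simply. We
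keep three ideas from earlier work: the comparison of both velocities with the
cube root of the enclosed mass \cite{HL}, the effective pressure of \cite{BH},
and a critical boundary weight for the density \cite{HL}. The simplifications are
as follows.
\begin{enumerate}
\item The bound $u,v\le Nr$ comes from one explicit barrier, which cannot be
touched at the center. This replaces the two identities at maximum points and
the coupled Gronwall argument of \cite[\S\S5.1--5.2]{HL}.
\item We normalize the effective pressure by a concave function of $1/\rho$ that
vanishes at zero. This changes it only by a constant, but it gives the
coefficient of $u/r$ a sign. The three cases $\gamma-\alpha<1$, $=1$, $>1$ of
\cite{HL} become one, and no estimate of the negative part of $u/r$ is needed.
\item We estimate $1/\rho$ in $L^q$ and let $q\to\infty$. The boundary sign enters
as a boundary term. This replaces the Dini derivatives and the separate
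study of maxima in the interior, at the center and on the wall.
\item For blow-up, we compare the particle paths with a traveling wave. This
replaces the rescaling, the two-sided strain estimate, the flux barrier and the
capacity argument of \cite[\S6]{HL}.
\end{enumerate}

Section~\ref{sec:results} states the results and Section~\ref{sec:prelim} fixes
notation. Section~\ref{sec:upper} proves the upper density bound and the
continuation criterion. Sections~\ref{sec:good} and~\ref{sec:bad} treat the two
signs. The whole proof of the main theorem is in
\S\S\ref{sec:barrier}--\ref{sec:lower}, and it uses only the identities of
\S\S\ref{sec:mass}--\ref{sec:eff}.

\section{Main results}\label{sec:results}

We use the solution class of \cite{HL}. A \emph{positive radial classical
solution} on $[0,T)$ is a radial solution of \eqref{eq:ns} with $\rho>0$ on
$\overline{B_R}$ such that, on each compact time interval,
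\begin{equation}\label{eq:class}
\begin{gathered}
\rho\in C_tH^3,\qquad \rho_t\in C_tH^2,\qquad
\bu\in C_t(H^3\cap H^1_0)\cap L^2_tH^4,\\
\bu_t\in L^\infty_tH^1_0\cap L^2_tH^2,\qquad \bu_{tt}\in L^2_tL^2 .
\end{gathered}
\end{equation}
In \cite{HL}, solutions are also understood to be smooth at the center. Of this
convention we retain only the following standing assumption on the initial data:
\begin{equation}\label{eq:L}
L:=\sup_{0<r\le R}\max\{v_0'(r),0\}<\infty .
\end{equation}
It holds if $\rho_0\in C^2(\overline{B_R})$, but does not follow from
$\rho_0\in H^3$ alone. The same bound is used in the proof of
\cite[Proposition~5.2]{HL}.

Radial data with $0<\rho_0\in H^3$ and $\bu_0\in H^3\cap H^1_0$ are
\emph{compatible} if the value of $\bu_t(0)$ given by the momentum equation
vanishes on $\partial B_R$. Constants may always depend on $R,\alpha,\gamma$.

\begin{theorem}[Lower density bound]\label{thm:main}
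Let $\gamma>\alpha>1$ and $0<T<\infty$. Let $(\rho,u)$ be a positive radial
classical solution on $[0,T)$ with $\rho\le\orho$ and $v_0(R)\ge0$. Then
\[
\rho(t,r)\ge c_T>0\qquad(0\le t<T,\ 0\le r\le R),
\]
where $c_T$ depends only on $T$, $\orho$ and the initial data.
\end{theorem}

The upper bound on $\rho$ is automatic when
\begin{equation}\label{eq:range}
1<\alpha<7+2\sqrt{10},\qquad \alpha<\gamma\le3\alpha-1 .
\end{equation}
This contains the range $1<\alpha<11.7$, $2\alpha-1\le\gamma<3\alpha-1$ of
\cite{HL}.

\begin{theorem}[Global existence]\label{thm:global}
Assume \eqref{eq:range}. Compatible data with $v_0(R)\ge0$ generate a global
positive radial classical solution. Its density is bounded above and away from
zero on every bounded time interval.
\end{theorem}

Without the sign condition, vacuum can only form on the boundary.

\begin{theorem}[Location of vacuum]\label{thm:interior}
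Assume the hypotheses of Theorem~\ref{thm:main}, except $v_0(R)\ge0$. There are
$c,c'>0$, depending only on $T$, $\orho$ and the initial data, such that
\[
\rho(t,r)\ge c\Big(\int_r^R\rho(t,s)s^2\dd s\Big)^{1/\alpha}
\ge c'(R-r)^{1/(\alpha-1)}\qquad(0\le t<T,\ 0\le r\le R).
\]
\end{theorem}

\begin{theorem}[Boundary vacuum]\label{thm:bad}
Assume \eqref{eq:range}. There are $k_0,C>0$ such that, for each $0<k<k_0$, some
smooth compatible data with $v_0(R)<0$ have maximal existence time
\[
0<T^*\le Ck^{(\alpha-1)/\alpha}.
\]
As $t\uparrow T^*$, the density converges uniformly to a continuous function
whose zero set is exactly $\{r=R\}$.
\end{theorem}

\begin{remark}
These four statements contain Theorems~2.1, 2.3, 2.5 and 2.7 of \cite{HL},
respectively. Theorems~\ref{thm:main} and~\ref{thm:interior} are proved from the
equations alone. The other two also use the two standard results recalled in
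\S\ref{sec:local}. As in \cite{HL}, we do not claim that every datum with
$v_0(R)<0$ blows up. Proposition~\ref{prop:life} gives a sufficient condition.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

By \eqref{eq:class}, the functions $\rho,\bu$ and their gradients are continuous
up to the center and the boundary. For $r>0$, the one-dimensional Sobolev
embedding and the equations show that $\rho_{rr}$, $\rho_{rt}$, $u_{rr}$ and
$u_t$ are continuous too. This is enough for all pointwise calculations below.

\subsection{Radial mass coordinates}\label{sec:mass}

Set
\[
m=\int_0^r\rho(t,s)s^2\dd s,\qquad M=m(t,R),\qquad \delta=M-m,\qquad z=1/\rho .
\]
Then $D_tm=0$ and $M$ is constant. In the coordinates $(t,m)$ or $(t,\delta)$,
the time derivative is $D_t$, and
\begin{equation}\label{eq:kin}
D_tr=u,\qquad r^2r_m=z,\qquad D_tz=(r^2u)_m .
\end{equation}

\subsection{The effective velocity}\label{sec:eff}

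Write
\begin{equation}\label{eq:psi}
\psi=v-u=\alpha\rho^{\alpha-2}\rho_r=r^2(\rho^\alpha)_m,\qquad
F=F(\rho)=\frac\gamma\alpha\rho^{\gamma-\alpha}.
\end{equation}
Note that $F$ is increasing and that $\psi$ has the sign of $\rho_r$. Since
$(\rho^\alpha)_r=\rho\psi$ and $(\rho^\gamma)_r=\rho F\psi$, the momentum
equation reads
\begin{equation}\label{eq:u}
D_tu=\alpha\rho^{\alpha-1}\Big(u_{rr}+\frac{2u_r}r-\frac{2u}{r^2}\Big)
+\psi\Big(\alpha u_r+2(\alpha-1)\frac ur-F\Big).
\end{equation}
Differentiating
$\frac{\alpha}{\alpha-1}D_t\rho^{\alpha-1}=-\alpha\rho^{\alpha-1}(u_r+2u/r)$ in
$r$ and comparing with \eqref{eq:u} gives $D_t\psi=-D_tu-F\psi$, that is,
\begin{equation}\label{eq:v}
D_tv=F(u-v).
\end{equation}
On the wall this is $v_t=-Fv$, so $v(t,R)$ keeps the sign of $v_0(R)$.

\subsection{Local theory}\label{sec:local}

The first result below is the standard local theory for positive density, which
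defines the maximal solution. It is obtained by the method of \cite{CK}, and is
likewise taken as known in \cite{HL,HMZ}. It does not require \eqref{eq:L}.

\begin{proposition}\label{prop:local}
Compatible data generate a unique positive radial classical solution, for a time
bounded below in terms of $\min\rho_0$ and $\|(\rho_0,\bu_0)\|_{H^3}$.
\end{proposition}

The second is the linear parabolic estimate
\cite[Ch.~IV, Theorem~9.1]{LSU}, with the embedding
\cite[Ch.~II, Lemma~3.3]{LSU}. Put $Q_\tau=(0,\tau)\times B_R$.

\begin{proposition}\label{prop:LSU}
Let $a>0$ be continuous on $\overline{Q_T}$, let $2\le q<\infty$, and let
$T/2\le\tau\le T$. If $w\in W^{2,1}_q(Q_\tau)$ vanishes on $\partial B_R$, then
\[
\|w\|_{W^{2,1}_q(Q_\tau)}\le
C\big(\|w_t-a\Delta w\|_{L^q(Q_\tau)}+\|w(0)\|_{W^{2,q}}\big),
\]
with $C$ independent of $w$ and $\tau$. The left side controls
$\|w\|_{L^\infty(Q_\tau)}$ if $q>5/2$, and $\|\nabla w\|_{L^\infty(Q_\tau)}$ if
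$q>5$.
\end{proposition}

\section{Estimates on bounded time intervals}\label{sec:upper}

This section is needed only for Theorems~\ref{thm:global} and~\ref{thm:bad}. The
moment method in Steps 1--2 is that of \cite{HMZ}; see also \cite{HL,HL2}.
Continuation through parabolic $L^q$ estimates is also used in \cite{KLi}.

\begin{proposition}\label{prop:upper}
Assume \eqref{eq:range}. Let $(\rho,u)$ be a positive radial classical solution
on $[0,T)$, where $T\le T_0<\infty$, and let $\rho_0,|u_0|,|v_0|\le K$. Then
$\rho\le C(T_0,K)$, and $\rho(t)$ converges uniformly as $t\uparrow T$. If $T$ is
the maximal existence time, the limit has a zero.
\end{proposition}

\begin{proof}
For $q\ge2$, multiplying the momentum equation by $|u|^{q-2}ur^2$ gives
\begin{equation}\label{eq:moment}
\frac1q\frac{\mathrm d}{\mathrm dt}\int_0^M|u|^q\dd m
+\int_0^R\rho^\alpha|u|^{q-2}E_q\dd r
=\int_0^R r\rho^\gamma|u|^{q-2}\big((q-1)ru_r+2u\big)\dd r,
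\end{equation}
where $E_q=\alpha(q-1)r^2u_r^2+2q(\alpha-1)ru_ru+(4\alpha-2)u^2$. This form in
$(ru_r,u)$ is positive definite when $q^2(\alpha-1)^2<\alpha(q-1)(4\alpha-2)$.
The condition holds for $q=2$. For $q=3$ it reads $\alpha^2-14\alpha+9<0$, which
holds by \eqref{eq:range}. Fix $p\in(3,6]$ for which it still holds.

\smallskip\noindent\emph{Step 1: energies.}
Let $e=\frac1{\gamma-1}\int\rho^{\gamma-1}\dd m$. Then $e'=\int F\psi u\dd m$,
and for $q=2$ the right side of \eqref{eq:moment} is $-e'$. Hence
$e+\frac12\int u^2\dd m$ is nonincreasing. So is $e+\frac12\int v^2\dd m$, whose
derivative is $-\int F\psi^2\dd m$ by \eqref{eq:v}. Therefore
\[
\int_0^R\big|(\rho^{\alpha-1/2})_r\big|^2r^2\dd r=C\int_0^M\psi^2\dd m\le C .
\]
By conservation of mass, at each time $\rho\le2K$ at some point of $[R/2,R]$.
Integrating from that point and using Cauchy--Schwarz gives
$\rho^{2\alpha-1}\le C/r$. Since $\gamma-\alpha\le2\alpha-1$ and $\alpha>1$,
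\begin{equation}\label{eq:weight}
rF\le C,\qquad \int_0^R\rho^\alpha\dd r\le C .
\end{equation}

\smallskip\noindent\emph{Step 2: moments of order $p$.}
By \eqref{eq:weight}, $r\rho^\gamma\le C\rho^\alpha$. Young's inequality then
bounds the right side of \eqref{eq:moment}, for $q=p$, by half the dissipation
plus $C\int\rho^\alpha\dd r$. Thus
\[
\sup_{t<T}\int_0^M|u|^p\dd m+\int_0^T\!\!\int_0^R\rho^\alpha|u|^p\dd r\dd t\le C .
\]
Equation \eqref{eq:v} and convexity give $D_t|v|^p\le F|u|^p$. Moreover
$F\le C+C\rho^{\alpha-1}r^{-2}$: this is clear where $\rho\le1$, and follows from
\eqref{eq:weight} where $\rho\ge1$. Hence $\int|v|^p\dd m\le C$. With
$s=\alpha-1+1/p$ we obtain
\[
\|\nabla\rho^s\|_{L^p(B_R)}^p=C\int_0^M|\psi|^p\dd m\le C .
\]
As $p>3$ and $\min\rho\le2K$, Morrey's inequality shows that the functions
$\rho(t)$ are uniformly bounded and equicontinuous. Also $\rho\bu$ is bounded in
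$L^1$, so $\int\rho\varphi\dd x$ is Lipschitz in $t$ for each test function
$\varphi$. By Arzel\`a--Ascoli, $\rho(t)$ converges uniformly as $t\uparrow T$.

\smallskip\noindent\emph{Step 3: continuation.}
Suppose the limit is positive. Then $a=\alpha\rho^{\alpha-1}$ is continuous and
positive on $\overline{Q_T}$. All bounds in this step hold uniformly up to time
$T$. With $\bp=\bv-\bu$, equation \eqref{eq:u} is
\begin{equation}\label{eq:heat}
\bu_t-a\Delta\bu=\bff:=(\bp-\bu)\cdot\nabla\bu+\big((\alpha-1)\divg\bu-F\big)\bp .
\end{equation}
By Step 2 and interpolation,
\[
\|\bff\|_{L^p}\le C(1+\|\nabla\bu\|_{L^\infty})
\le\varepsilon\|\bu\|_{W^{2,p}}+C_\varepsilon .
\]
Proposition~\ref{prop:LSU} bounds $\bu$ in $W^{2,1}_p$, hence in $L^\infty$. Then
$\bv$ is bounded by \eqref{eq:v}, and the same argument with exponent $6$ bounds
$\bu$ in $W^{2,1}_6$. In particular $\nabla\bu$, $\nabla\rho$ and $\rho_t$ are
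bounded.

The $H^2$ estimate for the transport equation
$\bv_t+\bu\cdot\nabla\bv=-F\bp$ now gives
\[
\frac{\mathrm d}{\mathrm dt}\|\bv\|_{H^2}
\le C(1+\|\bu\|_{W^{2,6}})(1+\|\bv\|_{H^2}),
\]
so $\bv$ is bounded in $L^\infty_tH^2$ and $\bv_t$ in $L^\infty_tL^2$.
Differentiating \eqref{eq:heat} in time, we find
\[
\|\bu_{tt}-a\Delta\bu_t\|_{L^2}\le C(1+\|\bu\|_{H^2}+\|\bu_t\|_{H^1}).
\]
Testing with $-\Delta\bu_t$ and using Gronwall's inequality bounds $\bu_t$ in
$L^\infty_tH^1_0$. Elliptic regularity in \eqref{eq:heat} then bounds $\bu$ in
$L^\infty_tH^2$, hence $\bff$ in $L^\infty_tH^1$, hence $\bu$ in
$L^\infty_tH^3$. Finally $\bp$ is bounded in $L^\infty_tH^2$, so $\rho$ is
bounded in $L^\infty_tH^3$. Proposition~\ref{prop:local}, applied at a time close
to $T$, extends the solution past $T$.
\end{proof}

\section{Nonnegative boundary trace: preservation of positive density}
\label{sec:good}

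Let $(\rho,u)$ be a positive radial classical solution on $[0,T)$, $T<\infty$,
with $\rho\le\orho$. We assume only $\gamma>\alpha>1$, and put
\[
\oF=F(\orho),\qquad \kappa=\frac{\oF}{2(\alpha-1)},\qquad \xi=(3m)^{1/3}.
\]
The two lemmas below do not use the sign of $v_0(R)$.

\subsection{A barrier for the two velocities}\label{sec:barrier}

\begin{lemma}\label{lem:barrier}
Let $A\ge0$, $b>0$ and $\phi=e^{\kappa t}(A\xi+b)$. If
$\max\{\kappa r,u,v\}<\phi$ at $t=0$, then $u,v\le\phi$ for all $t<T$.
\end{lemma}

\begin{proof}
We have $D_t\phi=\kappa\phi$. As long as $u\le\phi$,
\[
D_t(\kappa r-\phi)=\kappa(u-\phi)\le0,\qquad
D_t(v-\phi)\le-F(v-\phi),
\]
so $\kappa r\le\phi$ and $v\le\phi$. It therefore suffices to show that $u$ never
reaches $\phi$.

Suppose it does, and consider a point of contact at the first such time. It lies
in $0<r<R$, since $u=0<\phi$ at both ends. At this point
\[
u=\phi\ge\kappa r,\qquad u_r=\phi_r\ge0,\qquad u_{rr}\le\phi_{rr},\qquad
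D_tu\ge\kappa\phi>0 .
\]
Also $\psi=v-\phi\le0$, so $\rho_r\le0$. The last bracket in \eqref{eq:u} is at
least $2(\alpha-1)\kappa-\oF=0$, so the last term of \eqref{eq:u} is nonpositive.
The logarithmic derivative of $\xi^2\xi_r=\rho r^2$ gives
\[
\xi_{rr}+\frac{2\xi_r}r-\frac{2\xi}{r^2}
=\frac{\rho_r}{\rho}\,\xi_r-\frac2\xi\Big(\xi_r-\frac\xi r\Big)^2\le0 .
\]
Hence
\[
u_{rr}+\frac{2u_r}r-\frac{2u}{r^2}\le\phi_{rr}+\frac{2\phi_r}r-\frac{2\phi}{r^2}\le0,
\]
and \eqref{eq:u} gives $D_tu\le0$, a contradiction.
\end{proof}

Initially $v_0\le Lr$ and $r\le(\min\rho_0)^{-1/3}\xi$. So the lemma applies, for
every $b>0$, with $A=(\min\rho_0)^{-1/3}\max\{\kappa,L,\|u_0'\|_\infty\}$.
Letting $b\to0$ and using $\xi\le\orho^{1/3}r$, we get
\begin{equation}\label{eq:N}
u\le Nr,\qquad v\le Nr,\qquad N:=A\,\orho^{1/3}e^{\kappa T}.
\end{equation}

\subsection{Effective pressure}\label{sec:pressure}

Let $z^*(t,m)=\max_{0\le s\le t}z(s,m)$ be the largest specific volume that the
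particle $m$ has had up to time $t$.

\begin{lemma}\label{lem:div}
For $0<m\le M$ and $t<T$,
\[
(r^2v)_m\le\Lambda z^*,\qquad \Lambda:=(L+\oF)e^{2NT}+2N .
\]
\end{lemma}

\begin{proof}
Let $w=r^2v_m=zv_r$ and $U=u/r$. The right side of \eqref{eq:v} is $C^1$ in $m$,
and $F_m\psi\ge0$ because both factors have the sign of $\rho_m$. Differentiating
in $m$ therefore gives $D_tv_m\le F(u_m-v_m)$. Since $r^2u_m=D_tz-2Uz$ by
\eqref{eq:kin},
\begin{equation}\label{eq:w}
D_tw\le F\,D_tz+2U(w-Fz)-Fw .
\end{equation}
To absorb the first term, define
\[
g(z)=\int_0^z\min\{F(1/s),\oF\}\dd s,\qquad Y=w-g(z).
\]
The integrand is nonincreasing, and it equals $F(\rho)$ at $s=1/\rho$. Thus,
along the solution,
\[
g'(z)=F,\qquad Fz\le g(z)\le\oF z .
\]
Wherever $Y>0$ we have $w>Fz>0$, so \eqref{eq:w} and \eqref{eq:N} yield
\[
D_tY\le2U(w-Fz)\le2Nw\le2N(Y+\oF z).
\]
Fix $(t,m)$ and regard $z^*=z^*(t,m)$ as a constant. On $[0,t]$, the Lipschitz
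function $\max\{Y,0\}+\oF z^*$ starts at or below $(L+\oF)z^*$, and its derivative
is at most $2N$ times itself. It also dominates $w$. Hence
$w\le(L+\oF)e^{2Nt}z^*$. Finally, $(r^2v)_m=w+2zv/r\le w+2Nz$ by \eqref{eq:N}.
\end{proof}

\subsection{Proof of the lower density bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z(t)=\max_mz^*(t,m)$, which is finite for $t<T$, and let $q\ge2$. Insert
$u=v-\psi$ in \eqref{eq:kin} and integrate the $\psi$ term by parts:
\[
\frac1q\frac{\mathrm d}{\mathrm dt}\int_0^Mz^q\dd m
=\int_0^Mz^{q-1}(r^2v)_m\dd m+\int_0^M(z^{q-1})_m\,r^2\psi\dd m
-R^2\big(z^{q-1}v\big)(t,R).
\]
The second integral is nonpositive, since $z_m$ and $\psi$ have opposite signs.
The boundary term is nonpositive, since $v(t,R)\ge0$. For norms taken with
respect to $\mathrm dm/M$, Lemma~\ref{lem:div} and H\"older's inequality give
\[
\frac{\mathrm d}{\mathrm dt}\|z\|_q\le\Lambda Z .
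\]
Integrating and letting $q\to\infty$, we obtain
$Z(t)\le Z(0)+\Lambda\int_0^tZ(s)\dd s$. By Gronwall's inequality,
\[
\rho(t,r)\ge e^{-\Lambda t}\min\rho_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
On any bounded interval of existence, Proposition~\ref{prop:upper} bounds $\rho$
above, and Theorem~\ref{thm:main} then bounds it below. By the last assertion of
Proposition~\ref{prop:upper}, the maximal time cannot be finite.
\end{proof}

\subsection{Interior vacuum localization}

If the boundary term has no sign, we remove it with the weight $\delta^{1/\alpha}$
of \cite{HL}.

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
Let $X=\delta^{1/\alpha}z$ and $X^*(t)=\max_{s\le t}\|X(s)\|_\infty$. Since
$\alpha>1$, there is $c_0>0$ such that
$\mathrm d\nu=c_0\delta^{-1/\alpha}\dd m$ is a probability measure. We take norms
with respect to $\nu$. For $q\ge2\alpha+1$, the same integration by parts gives
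\[
\frac1q\frac{\mathrm d}{\mathrm dt}\int X^q\dd\nu
=\int X^{q-1}\delta^{1/\alpha}(r^2v)_m\dd\nu
+c_0\int(X^{q-1})_m\,r^2\psi\dd m .
\]
By Lemma~\ref{lem:div}, the first term is at most $\Lambda X^*\|X\|_q^{q-1}$. In
the second,
\[
r^2\psi=r^4(\delta X^{-\alpha})_m=r^4\delta(X^{-\alpha})_m-r^4X^{-\alpha},
\qquad (X^{q-1})_m(X^{-\alpha})_m\le0 .
\]
Using $(r^4)_m=4rz$ and $c_0z\dd m=X\dd\nu$, we bound it by
\[
-c_0\int r^4X^{-\alpha}(X^{q-1})_m\dd m
=\frac{q-1}{q-1-\alpha}\int4rX^{q-\alpha}\dd\nu\le8R\|X\|_q^{q-\alpha}.
\]
Since $\|X\|_q\ge\|X\|_1=c_0R^3/3$, it follows that
\[
\frac{\mathrm d}{\mathrm dt}\|X\|_q\le\Lambda X^*+8R(c_0R^3/3)^{1-\alpha}.
\]
Letting $q\to\infty$ and applying Gronwall's inequality, we get $X\le C$. This is
the first inequality of the theorem. The second follows from
\[
R^2(R-r)\le R^3-r^3=3\int_0^\delta z\dd\delta'\le C\delta^{1-1/\alpha}.\qedhere
\]
\end{proof}

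\section{Negative boundary trace: formation of boundary vacuum}\label{sec:bad}

Assume \eqref{eq:range}, and put $\beta=1-1/\alpha$.

\subsection{Comparison with a traveling wave}

Traveling waves and the comparison of mass functions are classical tools for the
porous medium equation; see \cite{V}. Here they apply because the equation for
the particle paths involves $v$ but none of its derivatives.

\begin{proposition}\label{prop:life}
Given $a,K>0$, there are $k_0,C>0$ with the following property. If compatible
data satisfy
\[
\rho_0,|u_0|,|v_0|\le K,\qquad v_0\le-a\ \text{ on }[R/2,R],\qquad
k:=\int_{R/2}^R\rho_0r^2\dd r<k_0,
\]
then the maximal existence time satisfies $T^*\le Ck^\beta$.
\end{proposition}

\begin{proof}
All constants depend only on $a$ and $K$. For $t<\min\{T^*,1\}$,
Proposition~\ref{prop:upper} gives $\rho\le\orho$, and Lemma~\ref{lem:barrier}
with $A=0$, $b=\kappa R+K+1$ gives $u\le C$.

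We work on $0\le\delta\le k$, that is, with the particles that start in
$[R/2,R]$. The function $y(t,\delta)=(R^3-r^3)/3$ satisfies, by \eqref{eq:kin}
and \eqref{eq:psi},
\begin{equation}\label{eq:y}
y_\delta=z,\qquad y_t=-r^2u=-r^2v-r^4\big(y_\delta^{-\alpha}\big)_\delta .
\end{equation}
Thus $y(t,k)\ge7R^3/24-Ct$. Also $v\le-a+Ct$, because
$D_t(v+a)+F(v+a)=F(u+a)\le C$. Set $\sigma=aR^2/20$. We can choose
$t_0\in(0,1]$, independent of $k$, so that for $t<\min\{T^*,t_0\}$,
\begin{equation}\label{eq:short}
v\le-a/2\ \text{ for }0\le\delta\le k,\qquad
\sigma t<y(t,k),\qquad \sigma t<7R^3/24 .
\end{equation}

We claim that for these times
\[
y>\underline y:=\sigma t+\frac\ell\beta\,(\delta^\beta-k^\beta),
\qquad \ell=(R^4/\sigma)^{1/\alpha}.
\]
The constant $\ell$ is chosen so that
$\underline y_\delta^{-\alpha}=\sigma\delta/R^4$. The claim holds at $t=0$, and at
$\delta=k$ by \eqref{eq:short}. A first contact cannot occur at $\delta=0$, where
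$\underline y$ has slope $+\infty$ and $y$ has finite slope. At an interior first
contact, $y_\delta=\underline y_\delta$ and
$y_{\delta\delta}\ge\underline y_{\delta\delta}$, so
$(y_\delta^{-\alpha})_\delta\le\sigma/R^4$. Moreover
$y\le\sigma t<7R^3/24$, which means $r>R/2$. Then \eqref{eq:y} gives
\[
y_t\ge\frac{aR^2}8-\sigma>\sigma=\underline y_t,
\]
which is impossible at a first contact. This proves the claim.

At $\delta=0$ the claim reads $\sigma t<\ell k^\beta/\beta$. Hence
$\min\{T^*,t_0\}\le\ell k^\beta/(\beta\sigma)$, and the right side is less than
$t_0$ when $k$ is small.
\end{proof}

\subsection{Compatible data and the terminal density}

\begin{proof}[Proof of Theorem~\ref{thm:bad}]
Let $h=(R^2-r^2)/2$, let $0<\varepsilon<\min\{1,3R^2/8\}$, and define
$\rho_\varepsilon$ by
$\frac\alpha{\alpha-1}\rho_\varepsilon^{\alpha-1}=\varepsilon$. Choose a smooth
$\chi:[0,\infty)\to[0,1]$ that vanishes on $[\varepsilon,3R^2/8]$ and satisfies
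\[
\chi(0)=1,\qquad \chi'(0)=0,\qquad
\chi''(0)=-\frac{F(\rho_\varepsilon)}{(\alpha-1)\varepsilon R^2}.
\]
A Gaussian times a cutoff will do. Define smooth radial data by
\[
\frac\alpha{\alpha-1}\rho_0^{\alpha-1}=\varepsilon+\int_0^h\chi(s)\dd s,
\qquad u_0=r\big(\chi(h)-1\big).
\]
Then $\psi_0=-r\chi(h)$ and $v_0=-r$. At $r=R$ we have $u_0=u_0'=0$ and
$u_0''=R^3\chi''(0)$. The right side of \eqref{eq:u} there equals
\[
(\alpha-1)\varepsilon R^3\chi''(0)+RF(\rho_\varepsilon)=0,
\]
so the data are compatible.

The functions $\rho_0,u_0,v_0$ are bounded independently of $\varepsilon$. On
$[R/2,R]$ we have $v_0\le-R/2$ and
$\frac\alpha{\alpha-1}\rho_0^{\alpha-1}\le2\varepsilon$. Given a small $k$, take
$\varepsilon$ so small that $\int_{R/2}^R\rho_0r^2\dd r\le k$.
Proposition~\ref{prop:life} then gives $T^*\le Ck^\beta$.

By Proposition~\ref{prop:upper}, $\rho(t)$ converges uniformly as
$t\uparrow T^*$, and the limit has a zero. By Theorem~\ref{thm:interior}, the
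limit is positive for $r<R$. Its zero set is therefore $\{r=R\}$.
\end{proof}

\begin{remark}
The values of $\chi$ beyond $3R^2/8$ are free. The total mass can thus be kept
bounded away from zero as $k\to0$, as it is in the examples of \cite{HL}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} D.~Bresch and B.~Desjardins, Existence of global weak solutions for
a 2D viscous shallow water equations and convergence to the quasi-geostrophic
model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

\bibitem{BVY} D.~Bresch, A.~Vasseur and C.~Yu, Global existence of entropy-weak
solutions to the compressible Navier--Stokes equations with non-linear density
dependent viscosities, \emph{J. Eur. Math. Soc.} 24 (2022), 1791--1837.

\bibitem{BH} C.~Burtea and B.~Haspot, New effective pressure and existence of
global strong solution for compressible Navier--Stokes equations with general
viscosity coefficient in one dimension, \emph{Nonlinearity} 33 (2020),
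2077--2105.

\bibitem{CZZ} G.-Q.~Chen, J.~Zhang and S.~Zhu, Global regular solutions of the
compressible Navier--Stokes equations with nonlinear density-dependent
viscosities and large initial data of spherical symmetry, arXiv:2605.17121.

\bibitem{CK} Y.~Cho and H.~Kim, On classical solutions of the compressible
Navier--Stokes equations with nonnegative initial densities,
\emph{Manuscripta Math.} 120 (2006), 91--129.

\bibitem{CDNP} P.~Constantin, T.~Drivas, H.~Nguyen and F.~Pasqualotto,
Compressible fluids and active potentials, \emph{Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire} 37 (2020), 145--180.

\bibitem{H} B.~Haspot, Existence of global strong solution for the compressible
Navier--Stokes equations with degenerate viscosity coefficients in 1D,
\emph{Math. Nachr.} 291 (2018), 2188--2203.

\bibitem{HL} X.~Huang and B.~Li, Sharp sign criterion for global existence and
blow-up of strong solutions with arbitrarily large initial data in the 3D
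spherically symmetric compressible Navier--Stokes equations, arXiv:2609.11304.

\bibitem{HL2} X.~Huang and B.~Li, Global regularity for 3D large spherically
symmetric degenerate compressible Navier--Stokes equations with superlinear BD
viscosity and far-field vacuum, arXiv:2610.32062.

\bibitem{HMZ} X.~Huang, W.~Meng and X.~Zhang, On global classical and weak
solutions with arbitrary large initial data to the multi-dimensional viscous
Saint-Venant system and compressible Navier--Stokes equations subject to the BD
entropy condition under spherical symmetry, arXiv:2512.15029.

\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva,
\emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc.,
1968.

\bibitem{Lei} Q.~Lei, Global well-posedness of classical solutions to the
multi-dimensional degenerate compressible Navier--Stokes equations with large
spherically symmetric initial data, arXiv:2604.18306.

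\bibitem{LX} J.~Li and Z.~Xin, Global existence of weak solutions to the
barotropic compressible Navier--Stokes flows with degenerate viscosities,
arXiv:1504.06826.

\bibitem{KLi} K.~Li, Global strong solutions and large-time behavior for radial
compressible Navier--Stokes flow with density-dependent viscosities on a disk and
in the plane, arXiv:2611.27108.

\bibitem{VY} A.~Vasseur and C.~Yu, Existence of global weak solutions for 3D
degenerate compressible Navier--Stokes equations, \emph{Invent. Math.} 206
(2016), 935--974.

\bibitem{V} J.~L.~V\'azquez, \emph{The Porous Medium Equation: Mathematical
Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
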